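\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\Prim{\operatorname{Prim}}
\def\sh{\operatorname{sh}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}
\title{The Primitive Ideal Spaces of Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A second countable $T_0$-space is the primitive ideal space of a separable
Banach algebra if and only if it is analytic. Every $T_0$-space is the
primitive ideal space of a norm closed algebra of Hilbert space operators.
\end{abstract}

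\addtocounter{section}{-1}

\section{Introduction}

In this article we solve the inverse problem for primitive ideal spaces of
Banach algebras: which topological spaces are homeomorphic to $\Prim(A)$, with
the hull-kernel topology, for some Banach algebra $A$? There are two main
results. Theorem \ref{separable} says that a second countable $T_0$-space
arises from a separable Banach algebra if and only if it is analytic, that is,
a continuous image of a Polish space. Theorem \ref{general} says that without
separability every $T_0$-space arises, even from a norm closed algebra of
operators on a Hilbert space. Since primitive ideal spaces are always $T_0$,
this is a complete characterization as well.

The space $\Prim(A)$, also called the structure space of $A$, was introduced by
Jacobson \cite{j}, and has long been a standard invariant of Banach algebras
\cite{bd,r}. Early work related special properties of this space to those of
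the algebra. Kaplansky showed that it is discrete for completely continuous
algebras \cite{ka}, Glicksberg studied scattered structure spaces \cite{g}, and
Yood, extending an example of Mackey, found a class of algebras for which it is
not Hausdorff \cite{y}. For separable $A$, Beckhoff proved that every subspace
of $\Prim(A)$ is separable and Lindel\"of \cite{b}. Somerset \cite{s} and
Feinstein and Somerset \cite{fs} studied the hull-kernel topology alongside
finer topologies on spaces of ideals, and de Jeu and Tomiyama investigated it
for $\ell^1$-crossed products \cite{jt}.

The realization theorems for Banach algebras that we know of all concern
$C^*$-algebras. Bratteli and Elliott identified the primitive ideal spaces of
AF-algebras \cite{be}, and Harnisch and Kirchberg gave a topological
characterization for separable nuclear $C^*$-algebras \cite{hk}. The primitive
ideal space of a $C^*$-algebra is a locally compact Baire space. It is sober in
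the separable case, though not in general \cite{w}. Whether every second
countable, locally compact, sober space comes from a separable $C^*$-algebra is
asked in \cite[Problem LXXI]{stw}; we do not address that question.

Our results show that none of these three properties survives for separable
Banach algebras. For instance, the rationals, the irrationals, $\ell^2$ and the
integers with the cofinite topology all occur. On the other hand, a
non-analytic set of reals occurs for an operator algebra but for no separable
Banach algebra. Two matters are left open. We do not characterize the structure
spaces of separable algebras which fail to be second countable. Nor do we treat
the problem for unital algebras, where compactness turns out not to be the only
additional restriction (cf. Example \ref{unital}).

The article is arranged as follows. In \S1, we collect the few facts about
simple modules which we use. In \S2, we treat separable algebras. The algebra
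attached to an analytic space is a weighted $\ell^1$-algebra of words. The
pattern in which the letters recur is the one behind Kakutani's weighted shift
\cite{r} and Dixon's semisimple Banach algebra with a dense nil subalgebra
\cite{d}. Donsig, Katavolos and Manoussos showed that in semicrossed products
any recurrence produces elements outside the radical \cite{dkm}. Our weight is
designed to suppress all recurrence except that coming from points of the given
space (cf. Lemmas \ref{typical} and \ref{branch}). In \S3, we treat arbitrary
$T_0$-spaces, by perturbing a radical algebra of weighted shifts with finite
rank operators, separately at each point. Three examples are given in \S4.

\section{Preliminaries on simple modules}

Algebras are complex and need not be unital; $A^1$ denotes the unitization of
$A$. Ideals are two-sided unless called left ideals, and modules are left
modules. A module $M$ is simple if $AM\neq0$ and it has no submodules other than
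$0$ and $M$. An ideal is primitive if it is the annihilator of a simple module.
Primitive ideals of a Banach algebra are closed \cite{bd}. The open subsets of
$\Prim(A)$ are the sets $\{P:I\not\subseteq P\}$, where $I$ is a closed ideal,
and the sets $\{P:a\notin P\}$, $a\in A$, form a base. The algebra is semisimple
if its primitive ideals have zero intersection.

We recall the standard way of producing simple modules. Suppose that a left
ideal $L$ contains $A(1-e)$ but not $e$. By Zorn's lemma, $L$ lies in a maximal
left ideal $L'$ with $e\notin L'$. Then $A/L'$ is simple, and the non-zero
vector $\xi=e+L'$ satisfies $a\xi=a+L'$ for all $a\in A$.

\begin{lemma}\label{modules}
Let $A$ be a Banach algebra.
\begin{enumerate}
\item If $M$ is a simple module, $0\neq\xi\in M$, and $J$ is an ideal with
$JM\neq0$, then $a\xi=\xi$ for some $a\in J$.
\item If $\xi$ is a non-zero vector in a module and $a\xi=\xi$, then
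$\|a\|\geq1$.
\item If $a\in A$ has non-zero spectral radius, then $a\xi=\lambda\xi$ for some
$\lambda\neq0$ and some non-zero vector $\xi$ in a simple module.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. The submodule $\{\eta:J\eta=0\}$ is proper, hence zero. So $J\xi$ is a
non-zero submodule, and equals $M$.

Ad 2. Otherwise $1-a$ is invertible in $A^1$.

Ad 3. Let $\lambda$ be a spectral value of maximal modulus and $e=a/\lambda$.
Since $\lambda$ is a boundary point of the spectrum, $1-e$ has no left inverse
in $A^1$. Thus $e\notin A(1-e)$, and the construction above gives $\xi$ with
$e\xi=\xi$.
\end{proof}

A second countable space is analytic if it is a continuous image of a Polish
space. Every non-empty Polish space is a continuous image of $\N^\N$
\cite[Theorem 7.9]{ke}. The empty space is the primitive ideal space of the zero
algebra, so we only realize non-empty spaces.

\section{Separable Banach algebras}

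We first show that analyticity is necessary. The argument is a variant of the
familiar test for primitivity by comaximal left ideals, as used by Formanek
\cite{f}.

\begin{lemma}\label{necessary}
If $A$ is a separable Banach algebra and $\Prim(A)$ is second countable, then
$\Prim(A)$ is analytic.
\end{lemma}
\begin{proof}
Choose closed ideals $I_n$, $n\in\N$, such that the sets
$\{P:I_n\not\subseteq P\}$ form a base, and put
$F(P)=\{n:I_n\not\subseteq P\}\in2^\N$. The map $F$ is injective, and its
inverse is continuous for the product topology on the range of $F$.

Let $Z$ be the set of those $(F,e,(a_n))\in2^\N\times A\times\prod_nI_n$ for
which $\|e-l\|\geq1$ for all $l$ in the left ideal
$$ L=A(1-e)+\sum_{n\in F}A^1(e-a_n)+\sum_{n\notin F}I_n. $$
Each choice of finitely many coefficients for $l$ gives a closed condition, so
$Z$ is Polish. It suffices to show that $Z$ projects onto the range of $F$.

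Let $P$ be the annihilator of a simple module and $\xi$ a non-zero vector in it.
Choose $e\in A$, and $a_n\in I_n$ for $n\in F(P)$, all fixing $\xi$, and put
$a_n=0$ for the other $n$. Then $L\xi=0$, and $(F(P),e,(a_n))\in Z$ by Lemma
\ref{modules}(2). Conversely, let $(F,e,(a_n))\in Z$. Form $L'$ and $\xi$ as in
\S1, and let $P$ be the annihilator of $A/L'$. If $n\in F$ then $a_n\xi=\xi$, so
$I_n\not\subseteq P$. If $n\notin F$ then $I_nA\subseteq L'$, so
$I_n\subseteq P$. Hence $F=F(P)$.
\end{proof}

For the converse we fix a second countable $T_0$-space $X$ and a continuous
surjection $\varphi:\N^\N\rightarrow X$. For a finite sequence $t$ of natural
numbers we write $|t|$ for its length, $t^-$ for $t$ with the last term deleted,
and $[t]$ for the set of $f\in\N^\N$ extending $t$. Take a base
$(U_i)_{i\in\N}$ of $X$ and put
$$ V_t=\bigcap\{U_i:i<|t|,\ \varphi([t])\subseteq U_i\}, $$
the empty intersection being $X$. For every $f\in\N^\N$ the open sets $V_{f|n}$
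form a decreasing neighbourhood base at $\varphi(f)$. Let $(s_n)_{n\geq1}$ list
every finite sequence infinitely often, with $|s_n|<n$. For $t\neq\emptyset$ put
$$ \sigma(t)=\begin{cases} s_{|t|} & \text{if } V_t\subseteq V_{s_{|t|}},\\
\emptyset & \text{otherwise.}\end{cases} $$

\begin{definition}\label{blocks}
Consider the countable alphabet consisting of a letter $o$ of level $0$ and, for
each $t\neq\emptyset$, two letters $\alpha_t,\beta_t$ of level $|t|$. The block
$B_t$, of level $|t|$, is the word defined by
\begin{equation}\label{recursion}
B_\emptyset=o,\qquad B_t=B_{t^-}\,\alpha_t\,B_{\sigma(t)}\,\beta_t\,B_{t^-}.
\end{equation}
We denote by $\L$ the set of non-empty factors (contiguous subwords) of blocks.
For $x\in X$ we denote by $\L_x$ the set of non-empty factors of the blocks
$B_t$ with $x\in V_t$.
\end{definition}

We call the two displayed copies of $B_{t^-}$ the outer sub-blocks of $B_t$, and
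the displayed copy of $B_{\sigma(t)}$ the inner sub-block. A sub-block of $B_t$
is an occurrence of a block obtained by applying (\ref{recursion}) repeatedly,
$B_t$ itself included. If $B_s$ is a sub-block of $B_t$ then
$V_t\subseteq V_s$.

\begin{lemma}\label{words}
The following hold.
\begin{enumerate}
\item We have $2^{|t|}\leq|B_t|\leq2\cdot3^{|t|}-1$. If $t\neq\emptyset$ then
all letters of $B_t$, other than the displayed $\alpha_t$ and $\beta_t$, have
level less than $|t|$.
\item Every occurrence of $\alpha_s$ or $\beta_s$ in a block is the displayed
one in a sub-block $B_s$. Hence in a word of $\L$ the letter $\alpha_s$ is
preceded, and $\beta_s$ is followed, by $B_{s^-}$, as far as the word extends.
\item A word of $\L$ whose letters have level at most $k$ has length less than
$3^{k+1}$.
\item If $\varphi(f)=x$ then $\L_x$ consists of the non-empty factors of the
blocks $B_{f|n}$, $n\in\N$. Moreover, $\alpha_s\in\L_x$ if and only if
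$x\in V_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts 1 and 2 follow by induction on $|t|$.

Ad 3. Take a block $B_t$ of least level containing the word. If $|t|>k$ then the
word avoids $\alpha_t$ and $\beta_t$, so it lies in a block of smaller level.
Thus $|t|\leq k$.

Ad 4. We have $x\in V_{f|n}$ for all $n$. If $x\in V_s$, choose $n$ with $s_n=s$
so large that $V_{f|n}\subseteq V_s$. Then $B_s$ is the inner sub-block of
$B_{f|n}$. This proves the first claim. If $\alpha_s$ occurs in $B_t$ then
$V_t\subseteq V_s$ by part 2, and the second claim follows.
\end{proof}

Now we define the weight. In an arbitrary word, an occurrence of $\alpha_t$
\emph{shades} the next $|B_{\sigma(t)}|$ positions, or as many of them as exist,
with \emph{intensity} $|t|$. For a finite word $u$ let $\sh(u)$ be the sum of
the intensities over all pairs consisting of a shading position and a position
which it shades. Put $\omega(u)=2^{-\sh(u)}$. Then
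\begin{equation}\label{weight}
2^{-c(u)}\,\omega(u)\,\omega(v)\leq\omega(uv)\leq\omega(u)\,\omega(v),
\end{equation}
where $c(u)$ is the sum of $|t|\,|B_{\sigma(t)}|$ over the occurrences of
letters $\alpha_t$ in $u$. We call $u$ \emph{closed} if each $\alpha_t$ in $u$
is followed by at least $|B_{\sigma(t)}|$ letters of $u$. In that case
$\omega(uv)=\omega(u)\omega(v)$ for all $v$. Blocks are closed, and so are
suffixes and concatenations of closed words.

Let $A$ be the space of sums $a=\sum_{u\in\L}a(u)u$ with
$$ \|a\|=\sum_{u\in\L}|a(u)|\,\omega(u)<\infty. $$
The product of two words is their concatenation if this belongs to $\L$, and
zero otherwise. By (\ref{weight}), $A$ is a separable Banach algebra. If
$\M\subseteq\L$ is closed under taking non-empty factors, then the closed span
$I(\M)$ of $\L\setminus\M$ is an ideal, and $A/I(\M)=\ell^1(\M,\omega)$
isometrically. For $x\in X$ we set
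$$ P_x=I(\L_x),\qquad A_x=A/P_x. $$
In the next two proofs we choose $f$ with $\varphi(f)=x$, and write
$B_n,\alpha_n,\beta_n$ for $B_{f|n},\alpha_{f|n},\beta_{f|n}$. Note that $B_n$
begins and ends with $B_m$ whenever $m\leq n$.

\begin{lemma}\label{isolation}
Every non-zero ideal of $A_x$ contains a word of $\L_x$.
\end{lemma}
\begin{proof}
Let $a\neq0$ belong to the ideal, and let $u$ be a shortest word with
$a(u)\neq0$. We may assume that $a(u)=1$. By Lemma \ref{words}(4) there are $m$
and a possibly empty word $p$ such that $pu$ is a prefix of $B_m$. For $n>m$
write $B_n=puq_n$. The word $q_n$ contains $\alpha_n$. Put
$z_n=\beta_{n+1}B_n\in\L_x$.

Suppose that $w\neq u$, $a(w)\neq0$ and $\beta_{n+1}pwq_n\in\L_x$. Since
$|w|\geq|u|$, Lemma \ref{words}(2) gives $pwq_n=B_nw'$ for some word $w'$ of
length $|w|-|u|$. That is, $wq_n=uq_nw'$, and $w'$ is non-empty because
$w\neq u$. The letter $\alpha_n$ occurs in $B_nw'$ at position $|B_{n-1}|+1$,
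and again $|w'|$ places later. As it occurs only once in $B_n$, we get
$$ |w|>|w'|>|B_{n-1}|\geq2^{n-1}. $$
Furthermore, $uq_n$ is closed, being a suffix of a block. Thus by
(\ref{weight})
$$ 2^{-c(u)}\omega(u)\omega(q_n)\omega(w')\leq\omega(uq_n)\omega(w')
=\omega(wq_n)\leq\omega(w)\omega(q_n). $$
So $\omega(w')\leq C\omega(w)$, where $C=2^{c(u)}/\omega(u)$ does not depend on
$n$.

Let $a_n=\sum a(w)w'$, the sum being taken over all $w$ as above. Then
$$ (\beta_{n+1}p)\,a\,q_n=z_n(1+a_n),\qquad
\|a_n\|\leq C\sum_{|w|>2^{n-1}}|a(w)|\,\omega(w). $$
For large $n$ the element $1+a_n$ is invertible in $A_x^1$, and then $z_n$
belongs to the ideal.
\end{proof}

\begin{lemma}\label{primitive}
For every $x\in X$ the ideal $P_x$ is primitive.
\end{lemma}
\begin{proof}
For $n\geq1$ let $G_n=o\,\alpha_nB_{\sigma(f|n)}\beta_n$. This is a closed word
whose letters have level at most $n$. Let $v(i)-1$ be the exponent of $2$ in
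$i$. Induction on $n$ gives $B_n=G_{v(1)}G_{v(2)}\cdots G_{v(2^n-1)}\,o$. Put
$$ a=\sum_{n\geq1}\frac{2^{2-n}}{\omega(G_n)}\,G_n\in A_x. $$
The coefficients of $a$ are non-negative, and $G_{v(1)}\cdots G_{v(N)}\in\L_x$
for every $N$. Since $v(1)+\dots+v(N)\leq2N$, we obtain
$$ \|a^N\|\geq\prod_{i=1}^N2^{2-v(i)}\geq1. $$
By Lemma \ref{modules}(3), $a$ has a non-zero eigenvalue on some simple
$A_x$-module. We claim that the annihilator $J$ of this module is zero.

Otherwise $J$ contains a word by Lemma \ref{isolation}, and hence it contains
some $B_k$. Let $N=2\cdot3^{k+1}$, and consider a word
$G_{n_1}\cdots G_{n_N}\in\L_x$. By Lemma \ref{words}(3) there is $i>N/2$ with
$n_i>k$. The letter $\alpha_{n_i}$ of $G_{n_i}$ has more than $|B_k|$ letters
before it, so by Lemma \ref{words}(2) it is preceded by $B_k$. Thus all such
words belong to $J$. Since $J$ is closed, $a^N\in J$. This is a contradiction.
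\end{proof}

It remains to show that there are no other primitive ideals. We extract an
infinite word from a simple module, and then read off a point of $\N^\N$ from
that word.

\begin{lemma}\label{typical}
Let $P\in\Prim(A)$ and $\M=\{u\in\L:u\notin P\}$. Then there is a two-sided
infinite word $y=(y_j)_{j\in\Z}$ with the following properties.
\begin{enumerate}
\item Every non-empty finite factor of $y$ belongs to $\M$.
\item Every word of $\M$ occurs in every half-line of $y$.
\item The intensities with which position $0$ is shaded in $y$ are bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\M$ is non-empty and closed under taking non-empty factors, and
$I(\M)\subseteq P$. So a simple module with annihilator $P$ is a module over
$\ell^1(\M,\omega)$, and we work in this algebra. Fix a non-zero vector $\xi$,
and list $\M$ as $z_0,z_1,\dots$, with repetitions allowed. By Lemma
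\ref{modules}(1) there is $a_k$ in the ideal generated by $z_k$ such that
$a_k\xi=\xi$. Every word in the support of $a_k$ contains $z_k$.

Choose finite sets $\Phi_1\subseteq\Phi_2\subseteq\dots$ with union $\M$ such
that $\sum_{u\notin\Phi_m}|a_k(u)|\omega(u)\leq4^{-m}$ for $k\leq m$. Let $h(u)$
be the least $m$ with $u\in\Phi_m$. Then
$$ 1\leq C_k:=\sum_{u\in\M}|a_k(u)|\,\omega(u)\,2^{h(u)}<\infty. $$
Choose integers $1=n_0<n_1<\dots$, each dividing the next, with
$\log_2C_k\leq2^{-k}n_k$ for $k\geq1$. For $i\geq1$ let $k(i)$ be the largest
$k$ such that $n_k$ divides $i$. Among any $2n_k$ consecutive positive integers
there is one with $k(i)=k$. Moreover, with $c=1+\log_2C_0$ we have
$$ \prod_{i=1}^NC_{k(i)}\leq2^{cN}. $$

Let $N$ be a multiple of $4$. Call $(u_1,\dots,u_N)$ admissible if
$a_{k(i)}(u_i)\neq0$ for all $i$ and $u_1\cdots u_N\in\M$. For such a tuple let
$d_i$ be the total intensity with which the first letter of $u_i$ is shaded in
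$u_1\cdots u_N$, and let $e_i=h(u_i)+d_i$. All of the shade counted by $d_i$
comes from $u_1\cdots u_{i-1}$, so
$$ \sh(u_1\cdots u_N)\geq\sum_i\sh(u_i)+\sum_id_i. $$
The product $a_{k(1)}\cdots a_{k(N)}$ fixes $\xi$. By Lemma \ref{modules}(2),
\begin{align*}
1\leq\|a_{k(1)}\cdots a_{k(N)}\|
&\leq\sum\ \prod_{i=1}^N|a_{k(i)}(u_i)|\,\omega(u_i)\,2^{-d_i}\\
&\leq2^{cN}\max\,2^{-(e_1+\dots+e_N)},
\end{align*}
where the sum and the maximum range over admissible tuples. Hence there is an
admissible tuple with $e_1+\dots+e_N\leq cN$.

We apply the covering argument of the Hardy--Littlewood maximal inequality to
this tuple. Call an interval $J\subseteq\{1,\dots,N\}$ bad if
$\sum_{j\in J}e_j>8c|J|$. The union of the bad intervals is covered by a family
of them in which no index is used more than twice. So this union has at most
$N/4$ elements. Therefore some $i(N)$ with $N/4<i(N)\leq3N/4$ lies in no bad
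interval, and
$$ e_j\leq8c\,(|j-i(N)|+1)\qquad(1\leq j\leq N). $$

For fixed $j\in\Z$ the word $u_{i(N)+j}$ is defined for all large $N$, and it
lies in a finite set independent of $N$, because its $h$-value is bounded. By a
diagonal argument we pass to a subsequence of the $N$'s along which each
$u_{i(N)+j}$ is eventually equal to a word $w_j$. Let
$y=\cdots w_{-1}w_0w_1\cdots$, with $y_0$ the first letter of $w_0$. Property 1
is clear. Property 2 holds because among any $2n_k$ consecutive words $w_j$ one
contains $z_k$. Property 3 follows from $d_{i(N)}\leq8c$.
\end{proof}

\begin{lemma}\label{branch}
Every primitive ideal of $A$ equals $P_x$ for some $x\in X$.
\end{lemma}
\begin{proof}
Let $P$, $\M$ and $y$ be as in Lemma \ref{typical}. Choose an integer $l\geq1$
which is at least the level of $y_0$ and bounds the intensities in property 3.
By a chain of height $n$ we mean a nested sequence of occurrences in $y$ of
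blocks $B_{t_l},B_{t_{l+1}},\dots,B_{t_n}$, all containing position $0$, such
that $|t_j|=j$ and $t_j=t_{j+1}^-$.

We show that chains of every height $n>l$ exist. Let $R=3^{n+1}$, and place the
word $y_{-R}\cdots y_R\in\L$ inside a block $B_t$. Then $|t|>n$. Applying
(\ref{recursion}) repeatedly we obtain sub-blocks
$B_{r_0},B_{r_1},\dots,B_{r_m}=B_t$ containing position $0$, each an outer or
the inner sub-block of the next, where $|r_0|$ is the level of $y_0$. Those of
level at most $n$ lie within $y_{-R}\cdots y_R$, with room for one more letter
on their left, by Lemma \ref{words}(1).

Suppose that $|r_{i-1}|\leq n$ and $|r_i|>l$. If $B_{r_{i-1}}$ were the inner
sub-block of $B_{r_i}$, then the letter $\alpha_{r_i}$ just before it would
belong to $y$ and would shade position $0$ with intensity greater than $l$. So
it is an outer sub-block, and $r_{i-1}=r_i^-$. Since $|r_0|\leq l$ and
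$|r_m|>n$, it follows that the $r_i$ pass through all the levels $l,\dots,n$ in
this way. This gives the desired chain.

There are only finitely many chains of a given height, since blocks of a given
level have bounded length and $B_t$ determines $t$. By K\"onig's lemma there are
$f\in\N^\N$ and nested occurrences in $y$ of the blocks $B_{f|n}$, $n\geq l$.
Their lengths tend to infinity, so together they cover a half-line. Let
$x=\varphi(f)$. By Lemma \ref{words}(4), property 1 gives $\L_x\subseteq\M$ and
property 2 gives $\M\subseteq\L_x$. Thus $P$ contains $P_x$ and contains no word
of $\L_x$. By Lemma \ref{isolation}, $P=P_x$.
\end{proof}

\begin{theo}\label{separable}
For a second countable $T_0$-space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is homeomorphic to $\Prim(A)$ for a separable Banach algebra $A$.
\item $X$ is homeomorphic to $\Prim(A)$ for a separable semisimple Banach
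algebra $A$.
\item $X$ is analytic.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly 2 implies 1, and 1 implies 3 by Lemma \ref{necessary}. Assume 3, and let
$A$ be the algebra constructed above. By Lemmas \ref{primitive} and
\ref{branch}, $x\mapsto P_x$ maps $X$ onto $\Prim(A)$. For $a\in A$ the set
$\{x:a\notin P_x\}$ is the union of those $V_t$ for which $B_t$ has a factor in
the support of $a$. So it is open. By Lemma \ref{words}(4) we have
$\{x:\alpha_s\notin P_x\}=V_s$, and these sets form a base of $X$. As $X$ is
$T_0$, the map is injective, and it is a homeomorphism. Finally, every $V_t$ is
non-empty, so $\L=\bigcup_x\L_x$ and $\bigcap_xP_x=0$.
\end{proof}

The primitive ideal space of a separable Banach algebra is separable \cite{b},
and so it is second countable whenever it is metrizable. This yields the
following.

\begin{cor}\label{metrizable}
A metrizable space is the primitive ideal space of a separable Banach algebra if
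and only if it is a continuous image of a Polish space.
\end{cor}

\section{Operator algebras}

In this section $X$ is an arbitrary non-empty $T_0$-space. Choose an infinite
cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$ which is at least the number
of points and the number of open subsets of $X$. Let $K$ be a Hilbert space of
dimension $\kappa$, and put
$$ H=K\otimes\ell^2(\N)\otimes\ell^2(\N). $$
We write $(e_j)$ for the standard basis of $\ell^2(\N)$, and call
$K\otimes e_m\otimes\ell^2(\N)$ the $m$-th layer of $H$.

Let $\Sigma$ be the set of triples $s=(y,U_s,k_s)$, where $U_s\subseteq X$ is
open, $y\in U_s$, and $k_s$ is a finite rank contraction on $H$. We say that $s$
is a letter based at $y$. Let $\F$ be the free non-unital algebra on $\Sigma$.
Both $\Sigma$ and $\F$ have cardinality $\kappa$.

There is a family $t=(t_s)_{s\in\Sigma}$ of contractions on $K$ which is
universal, in the sense that $\|f(t')\|\leq\|f(t)\|$ for every $f\in\F$ and
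every family $t'$ of Hilbert space contractions. Indeed, for each $f$ the
supremum of $\|f(t')\|$ is approached by a sequence of families on separable
spaces, and we take the direct sum of all these. Let $w$ be the weighted shift
$we_j=e_{j+1}/(j+1)$, so that $\|w^n\|=1/n!$, and put
$$ r_s=t_s\otimes w\otimes1. $$

\begin{definition}\label{algebra}
For $x\in X$ we define representations $\rho_x$ and $\pi_x$ of $\F$ on $H$ by
$$ \rho_x(s)=\begin{cases}r_s&\text{if }x\in U_s,\\0&\text{otherwise,}
\end{cases}\qquad
\pi_x(s)=\begin{cases}r_s+k_s&\text{if $s$ is based at $x$,}\\
\rho_x(s)&\text{otherwise.}\end{cases} $$
For $\lambda\in\T$ let $\gamma_\lambda$ be the automorphism of $\F$ with
$\gamma_\lambda(s)=\lambda s$. Put
$$ \|f\|_x=\sup_{\lambda\in\T}\|\pi_x(\gamma_\lambda(f))\|,\qquad
\|f\|=\sup_{x\in X}\|f\|_x. $$
We denote by $A$ the Hausdorff completion of $\F$ in this seminorm, and set
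$P_x=\{a\in A:\|a\|_x=0\}$.
\end{definition}

Thus $A$ is a closed subalgebra of the $C^*$-algebra
$\prod_xC(\T,{\mathcal B}(H))$. The $P_x$ are closed ideals with zero
intersection. For $f\in\F$ the operator $\pi_x(f)-\rho_x(f)$ has finite rank,
and the norm of $\rho_x(f)$ equals its essential norm because of the third
tensor factor. Hence $\pi_x$ and $\rho_x$ both extend contractively to $A$, and
$\pi_x(a)-\rho_x(a)$ is compact for all $a\in A$.

The $\gamma_\lambda$ extend to a continuous isometric action of $\T$ on $A$. The
component $a_d=\int_\T\lambda^{-d}\gamma_\lambda(a)\,d\lambda$ of $a\in A$ is a
limit of homogeneous polynomials of degree $d$, and it vanishes for $d\leq0$.
The Ces\`aro means of $\sum_da_d$ converge to $a$.

\begin{lemma}\label{support}
Let $a\in A$. Then $a\notin P_x$ if and only if $\rho_x(a_d)\neq0$ for some $d$.
The set $\{x:a\notin P_x\}$ is open, and every open subset of $X$ has this form.
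\end{lemma}
\begin{proof}
Let $f\in\F$ be homogeneous of degree $d$. Let $f^x$ be obtained from $f$ by
replacing with zero all letters $s$ such that $x\notin U_s$. Then
$\|\rho_x(f)\|=\|f^x(t)\|/d!$. Since $\pi_x(f)=\pi_x(f^x)$ and the operators
$\pi_x(s)/2$ are contractions, universality gives
$$ \|\rho_x(f)\|\leq\|\pi_x(f)\|\leq2^d\,d!\,\|\rho_x(f)\|. $$
These inequalities pass to $a_d$. As $a\in P_x$ if and only if $\pi_x(a_d)=0$
for all $d$, the first claim follows.

Suppose that $y$ belongs to each $U_s$ such that $s$ occurs in $f$ and
$x\in U_s$. Such $y$ form a neighbourhood of $x$. Then $f^x$ is obtained from
$f^y$ by replacing some letters with zero, so $\|f^x(t)\|\leq\|f^y(t)\|$ by
universality. Hence $x\mapsto\|\rho_x(f)\|$ is lower semicontinuous. So is
$x\mapsto\|\rho_x(a_d)\|$, being a uniform limit of such functions. This proves
the second claim. For the last one, note that $\{x:s\notin P_x\}=U_s$ for
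$s\in\Sigma$.
\end{proof}

\begin{lemma}\label{local}
Let $a\in A$. Then the following hold.
\begin{enumerate}
\item $\|\rho_x(\gamma_\lambda(a^n))\|\rightarrow0$ uniformly in $x$ and
$\lambda$.
\item There is a finite set $S\subseteq X$ with
$\sup_{x\notin S}\|a^n\|_x\rightarrow0$. If $a$ is a scalar multiple of a letter
based at $y$, then we may take $S=\{y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. Let $Q_m$ be the projection onto the sum of the layers $m,m+1,\dots$. The
operator $\rho_x(\gamma_\lambda(a))$ maps $Q_mH$ into $Q_{m+1}H$, and
$$ \varepsilon_m:=\sup_{x,\lambda}\|\rho_x(\gamma_\lambda(a))Q_m\|
\longrightarrow0. $$
Both facts are clear for polynomials and pass to limits. Hence
$\|\rho_x(\gamma_\lambda(a^n))\|\leq\varepsilon_0\cdots\varepsilon_{n-1}$.

Ad 2. Choose $m$ with $\|\rho_x(\gamma_\lambda(a))^m\|\leq1/4$ for all $x$ and
$\lambda$. Given $\delta>0$, take $f\in\F$ with $\|a-f\|<\delta$, and let $S$ be
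the set of points at which the letters of $f$ are based. For $x\notin S$ the
representations $\pi_x$ and $\rho_x$ agree on $\gamma_\lambda(f)$, so they
differ on $\gamma_\lambda(a)$ by at most $2\delta$. If $\delta$ is small enough,
it follows that $\|a^m\|_x\leq1/2$ for all $x\notin S$. This gives the first
claim, and for the second we take $f=a$.
\end{proof}

The next two lemmas show that what happens at one point can be cancelled by any
ideal which does not vanish there, with almost no effect at the other points.

\begin{lemma}\label{longwords}
Let $y\in X$, $m\geq1$, and let $T$ be a finite rank contraction on $H$. Then
there is a word $u$ of length $m$ such that $\|\pi_y(u)-T\|\leq2/m!$ and
$\|u\|_x\leq1/m!$ for all $x\neq y$.
\end{lemma}
\begin{proof}
We take $u=s_1\cdots s_m$ with $s_i=(y,X,k_i)$. The second estimate holds for
any such word. If $m=1$, put $k_1=T$. If $m\geq2$, let $V$ be a partial isometry
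from $(\ker T)^\perp$ into the $N$-th layer, and put
$$ k_1=TV^*,\qquad k_2=\dots=k_{m-1}=VV^*,\qquad k_m=V. $$
Expand $\pi_y(u)=(k_1+r_{s_1})\cdots(k_m+r_{s_m})$. One term is
$k_1\cdots k_m=T$, and one is $r_{s_1}\cdots r_{s_m}$, of norm at most $1/m!$.
Every other term is a product of contractions containing $r_{s_i}k_{i+1}$ or
$k_ir_{s_{i+1}}$ for some $i<m$. Each of these has norm at most $1/N$. It
suffices to take $N\geq2^m\,m!$.
\end{proof}

\begin{lemma}\label{cancel}
Let $y\in X$, let $J$ be an ideal of $A$ with $J\not\subseteq P_y$, and let
$a\in A$. Then there are $c_n\in J$ such that
$$ \|a^n-c_n\|_y\longrightarrow0\qquad\text{and}\qquad
\sup_{x\neq y}\|c_n\|_x\longrightarrow0. $$
\end{lemma}
\begin{proof}
Take $b\in J\setminus P_y$. By Lemma \ref{support} there is $d$ with
$\rho_y(b_d)\neq0$, and this operator has the form $D\otimes w^d\otimes1$. After
rescaling $b$, there are unit vectors $\zeta,\zeta'\in K$ such that the
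isometries $V,W:\ell^2(\N)\rightarrow H$ given by
$Ve_j=\zeta\otimes e_0\otimes e_j$ and $We_j=\zeta'\otimes e_d\otimes e_j$
satisfy $W^*\rho_y(b_d)V=1$. No other component of $b$ connects the layers $0$
and $d$, so
$$ W^*\rho_y(\gamma_\lambda(b))V=\lambda^d1\qquad(\lambda\in\T). $$

For $m\geq d+2$ let $m'=\lfloor(m-d)/2\rfloor$ and $\eta_m=9\|b\|/m'!$. We claim
that for every finite rank contraction $T$ there is $c(T,m)\in J$ with
\begin{equation}\label{monomial}
\|\pi_y(\gamma_\lambda(c(T,m)))-\lambda^mT\|\leq\eta_m,\qquad
\|c(T,m)\|_x\leq\eta_m,
\end{equation}
for all $\lambda\in\T$ and $x\neq y$.

Let $E:H\rightarrow\ell^2(\N)$ be a partial isometry with initial space
$(\ker T)^\perp$ and range in the span of $\{e_j:j\geq N\}$. The operators
$(\pi_y-\rho_y)(\gamma_\lambda(b))$, $\lambda\in\T$, form a norm compact set of
compact operators. So for large $N$ the finite rank contractions $T_1=TE^*W^*$
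and $T_2=VE$ satisfy
$$ \|T_1\pi_y(\gamma_\lambda(b))T_2-\lambda^dT\|\leq\|b\|/m'!
\qquad(\lambda\in\T). $$
Write $m-d=m_1+m_2$ with $m_1,m_2\geq m'$. Let $u_i$ be the word of length $m_i$
given by Lemma \ref{longwords} for $T_i$, and put $c(T,m)=u_1bu_2$. Since
$\|\pi_y(u_2)\|\leq3$, replacing $T_1,T_2$ by $\pi_y(u_1),\pi_y(u_2)$ in the
last inequality adds at most $8\|b\|/m'!$. This proves the first estimate in
(\ref{monomial}). The second follows from $\|u_i\|_x\leq1/m'!$.

We may assume that $a\neq0$ and $n\geq d+2$. The function
$$ \Psi_n(\lambda)=(\pi_y-\rho_y)(\gamma_\lambda(a^n)) $$
is norm continuous, takes values in the compact operators, and is bounded by
$C_n=2\|a\|^n$. Its Fourier coefficients vanish in degrees less than $n$. By
Fej\'er's theorem and finite rank approximation, $\Psi_n$ is uniformly within
$1/n$ of a finite sum $C_n\sum_{m\geq n}\lambda^mT_{n,m}$, where the $T_{n,m}$
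are finite rank contractions. Put $c_n=C_n\sum_mc(T_{n,m},m)$, with the same
finite range of summation. Then $c_n\in J$, and by (\ref{monomial})
\begin{align*}
\sup_{x\neq y}\|c_n\|_x&\leq C_n\sum_{m\geq n}\eta_m,\\
\|a^n-c_n\|_y&\leq\sup_\lambda\|\rho_y(\gamma_\lambda(a^n))\|+\frac1n
+C_n\sum_{m\geq n}\eta_m.
\end{align*}
The right-hand sides tend to zero, by Lemma \ref{local}(1) and the factorial
decay of $\eta_m$.
\end{proof}

\begin{theo}\label{general}
For a topological space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is homeomorphic to $\Prim(A)$ for a Banach algebra $A$.
\item $X$ is homeomorphic to $\Prim(A)$ for a semisimple, norm closed algebra
$A$ of operators on a Hilbert space.
\item $X$ is a $T_0$-space.
\end{enumerate}
\end{theo}
\begin{proof}
Only the implication from 3 to 2 requires proof. Let $A$ be the algebra of
Definition \ref{algebra}.

First we show that every primitive ideal $P$ is one of the $P_y$. Let $\xi$ be a
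non-zero vector in a simple module with annihilator $P$. Let $a\in A$ be any
element with $a\xi=\xi$, and let $S$ be as in Lemma \ref{local}(2). We claim
that $P=P_y$ for some $y\in S$.

Suppose not. Put $S_1=\{y\in S:P\not\subseteq P_y\}$ and $S_2=S\setminus S_1$.
For $y\in S_2$ we have $P_y\not\subseteq P$, so by Lemma \ref{modules}(1) some
element of $P_y$ fixes $\xi$. Let $e\in A^1$ be the product of these elements,
with $e=1$ if $S_2$ is empty. For $y\in S_1$ let $c_{y,n}\in P$ be given by
Lemma \ref{cancel}. The elements
$$ g_n=e\Big(a^n-\sum_{y\in S_1}c_{y,n}\Big) $$
fix $\xi$. We have $\|g_n\|_x=0$ for $x\in S_2$. For $x\in S_1$, Lemma
\ref{cancel} gives $\|g_n\|_x\rightarrow0$. The same lemma and the choice of $S$
give $\sup_{x\notin S}\|g_n\|_x\rightarrow0$. Thus $\|g_n\|\rightarrow0$, which
contradicts Lemma \ref{modules}(2). The claim is proved.

Next we show that every $P_y$ is primitive. Let $k$ be the projection onto a
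unit vector $\eta$ in the layer $0$, and let $s=(y,X,k)$. Since $r_s$ raises
layers and $k$ preserves them, $\langle\pi_y(s)^n\eta,\eta\rangle=1$ for all
$n$. So $s$ has spectral radius at least $1$. By Lemma \ref{modules}(3), a
scalar multiple $a$ of $s$ fixes a non-zero vector in a simple module. For this
$a$ we may take $S=\{y\}$, and by the claim the annihilator of the module is
$P_y$.

Consequently $y\mapsto P_y$ maps $X$ onto $\Prim(A)$. By Lemma \ref{support} and
the $T_0$ property it is a homeomorphism. Since $\bigcap_yP_y=0$, the algebra is
semisimple.
\end{proof}

\section{Examples}

We close with three examples. The first two contrast Theorem \ref{separable}
with the situation for $C^*$-algebras, and the last one concerns the role of a
unit.

\begin{example}\label{rationals}
By Corollary \ref{metrizable} there is a separable Banach algebra whose
primitive ideal space is $\Q$. This space is Hausdorff, but it is of the first
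category in itself and no point has a compact neighbourhood. Every Polish space
occurs too. A non-analytic subset of the real line is the primitive ideal space
of an operator algebra by Theorem \ref{general}, but every Banach algebra with
this primitive ideal space is non-separable.
\end{example}

\begin{example}\label{cofinite}
Let $X=\N$ with the cofinite topology. Theorem \ref{separable} gives a separable
semisimple Banach algebra $A$ with exactly countably many primitive ideals, in
which each non-zero element belongs to only finitely many of them. Since $X$ is
irreducible and has no dense point, $A$ is prime but not primitive. In
particular, $\Prim(A)$ is not sober.
\end{example}

\begin{example}\label{unital}
Let $X=\Q\cup\{\infty\}$ be the one-point compactification of $\Q$. This is a
compact $T_1$-space, and by Theorem \ref{general} it is the primitive ideal
space of an operator algebra. We show that it is not the primitive ideal space
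of any unital Banach algebra.

Let $A$ be a unital Banach algebra and $a\in A$. We first check that the set
$K(a)$ of those $P\in\Prim(A)$ for which $a+P$ has spectral radius at least
$1/2$ is compact. Take a downward directed family of closed sets $C_i$ meeting
$K(a)$, and let $I_i$ be the intersection of the ideals in $C_i$. The spectra of
the elements $a+I_i$ form a downward directed family of compact sets, each
meeting $\{|\lambda|\geq1/2\}$. So they have a common point $\lambda$ in this
region, and $\lambda-a$ is not invertible modulo $I=\bigcup_iI_i$. In a unital
algebra, an element which is invertible modulo all primitive ideals is left
invertible, and so is its left inverse; hence it is invertible. Therefore
$\lambda-a$ fails to be invertible modulo some primitive $P\supseteq I$, and
$P\in K(a)\cap\bigcap_iC_i$.

Now suppose that $\Prim(A)=X$. The points $\infty$ and $0$ are closed, so the
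corresponding ideals have sum $A$. Choose $a$ in the first ideal with $1-a$ in
the second. Then $K(a)$ and $K(1-a)$ are compact sets covering $X$, with
$\infty\notin K(a)$ and $0\notin K(1-a)$. As a compact subset of $\Q$, the set
$K(a)$ is nowhere dense. Hence there are non-zero rationals $q_n\notin K(a)$
converging to $0$. The set $\{0\}\cup\{q_n:n\in\N\}$ is closed in $X$, so the
$q_n$ form an infinite closed discrete subset of $K(1-a)$. This contradicts
compactness.
\end{example}

\end{document}
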